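\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathscr{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A short proof of Kellogg's theorem for minimisers]
{A short proof of Kellogg's theorem for diffeomorphic minimisers of
Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kalaj's theorem that a diffeomorphism of least
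Dirichlet energy between doubly connected surfaces with $\CC^{n,\alpha}$
boundaries is $\CC^{n,\alpha}$ up to the boundary. The main point is that
such a mapping $f$ shares Lindel\"of's property of conformal mappings: on
the boundary, the argument of $f_z$ is the tangent angle of the target.
Privalov's theorem, applied to $\log f_z$, then gives the exponent $\alpha$
for all $n$ by a single induction. No assumption on the curvature of the
metric is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Let $\X$ and $\Y$ be bounded domains in $\C$, each bounded by two disjoint
Jordan curves, and let $\rho(w)|dw|$ be a conformal metric in $\Y$. The
\emph{Dirichlet energy} of $f\colon\X\to\Y$ is
\begin{equation}\label{energy}
\E^\rho[f]=2\int_\X\rho^2(f)\left(|f_z|^2+|f_{\bar z}|^2\right)d\lambda,
\end{equation}
where $\lambda$ is Lebesgue measure. The energy is invariant under conformal
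changes of the variable $z$, and it does not depend on the choice of a
conformal metric in $\X$. By a \emph{diffeomorphic minimiser} we mean a
sense-preserving diffeomorphism of $\X$ onto $\Y$, of class $\CC^1$ at least,
whose energy is finite and least among such diffeomorphisms. This covers every
diffeomorphism that minimises the energy among Sobolev homeomorphisms. We
write $\A(r,1)=\{z:r<|z|<1\}$.

\subsection{Admissible metrics}
Fix an integer $n\ge1$ and $0<\alpha<1$, and let $\partial\X$ and
$\partial\Y$ be of class $\CC^{n,\alpha}$. Our assumption on the positive
function $\rho$ is
\begin{equation}\label{metric}
\rho\in\CC^1(\Y)\cap\CC^{n-1,\alpha}(\overline\Y),\qquad
\nabla\log\rho\in L^\infty(\Y).
\end{equation}
The gradient bound makes $\rho$ a positive Lipschitz function on
$\overline\Y$. Thus for $n=1$ the condition
$\rho\in\CC^{n-1,\alpha}(\overline\Y)$ is automatic.

In \cite{K} a metric $\rho\in\CC^n$ is called \emph{admissible} if it has
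bounded Gauss curvature, finite area and bounded $\nabla\log\rho$. For
$n\ge2$ the condition $\rho\in\CC^n$ has to be understood up to the boundary,
since otherwise the theorem is false (Remark~\ref{rem:metric}). Every
admissible metric then satisfies \eqref{metric}.

Diffeomorphic minimisers exist whenever $\Mod\X\le\Mod\Y$ and $\rho$ is smooth
in $\Y$, with bounded curvature and finite area. This was proved by Iwaniec,
Koh, Kovalev and Onninen \cite{iwa} for $\rho\equiv1$ and by Kalaj \cite{kal0}
in general. If the moduli are equal, the minimisers are conformal, and the
following classical result describes their boundary behaviour.

\begin{proposition}[Kellogg and Warschawski]\label{kellogg}
A conformal mapping between two bounded doubly connected domains with
$\CC^{n,\alpha}$ boundaries extends to a $\CC^{n,\alpha}$ diffeomorphism of
their closures.
\end{proposition}

For Jordan domains see \cite[Theorems~3.5 and~3.6]{chp}. To treat a boundary
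curve of a doubly connected domain, one fills in the other complementary
component on both sides, maps the resulting Jordan domains of the sphere onto
the disk, and reflects in the circle.

Kalaj \cite{kal} proved that minimisers are Lipschitz when the boundaries are
$\CC^2$. For $\rho\equiv1$, Kalaj and Lamel \cite{kalam} lifted minimisers to
minimal surfaces. They obtained $\CC^{n,\alpha}$ regularity for
$\Mod\X\ge\Mod\Y$, and $\CC^{1,\alpha/(2+\alpha)}$ regularity otherwise. The
following statement is, for admissible metrics, the main theorem of \cite{K}.

\begin{theorem}\label{main}
Let $n\ge1$ and $0<\alpha<1$. Let $\X$ and $\Y$ be doubly connected domains
with $\CC^{n,\alpha}$ boundaries, and let $\rho$ satisfy \eqref{metric}. Then
every diffeomorphic minimiser of $\E^\rho$ between $\X$ and $\Y$ belongs to
$\CC^{n,\alpha}(\overline\X)$.
\end{theorem}

The argument of \cite{K} starts from a H\"older estimate for
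$(K,K')$-quasiconformal mappings and iterates a lemma of Nitsche to reach
Lipschitz continuity. It then passes to $\CC^{1,\alpha/2}$ by estimates of
singular Green integrals, improves the exponent to $\alpha$, and treats
$n\ge2$ separately. A shorter route to the Lipschitz bound, through the
regularity theorem of \cite{duke}, is given in \cite{K2}. We use none of these
results. Apart from Proposition~\ref{kellogg}, we need only textbook
properties of the Cauchy and Poisson integrals.

\subsection{Organization of the paper and outline of the proof}
Section~\ref{sec:aux} recalls two facts from potential theory and derives the
equations of a minimiser. In Section~\ref{sec:c1} we show that $f$ is $\CC^1$
up to the boundary. The derivative of the normal component of $f$ is
continuous by dominated convergence, and the Hopf differential exhibits $f_z$
as a root of a quadratic equation with continuous coefficients. In
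Section~\ref{sec:main} we state the key lemma, which identifies the boundary
values of $\arg f_z$, and deduce Theorem~\ref{main}. The key lemma is proved
in Section~\ref{sec:key}. It could fail only on an arc that $f$ collapses to a
point. On such an arc $\arg f_z$ is monotone and has the correct value at both
ends, so it has the correct value throughout. Section~\ref{sec:rem} contains
two examples.

Several of the ideas are borrowed. Combining the theorems of Lindel\"of and
Privalov is the classical way to prove Kellogg's theorem
\cite[Chapter~3]{chp}, and treating $\log f_z$ by a Cauchy transform is the
similarity principle of Bers and Vekua \cite{vekua}. Estimating the normal
component first and recovering the tangential one from a quadratic relation
comes from the boundary theory of minimal surfaces \cite{nit,Kid,dht}, and it
is used in \cite{kalam,K}. Mapping the target onto a round annulus and
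reflecting, to get H\"older continuity, appears in \cite{K2}. What we add is
the key lemma, together with the observation that it needs only the continuity
of $Df$, with no rate.

\section{Auxiliary results}\label{sec:aux}

We write $z=x+iy$, and for $h>0$ we put
\[
S=\{z:0<y<h\},\qquad S_0=S\cup\R .
\]
Smoothness classes on $S_0$ are meant locally, up to $\R$. Derivatives in $S$
are taken in the sense of distributions when necessary.

\subsection{Two facts from potential and function theory}
The first is a standard form of Privalov's theorem.

\begin{lemma}\label{privalov}
Let $k\ge0$ be an integer and $0<\beta<1$. Let $F$ be continuous in $S$, and
let $\im F$ extend continuously to $S_0$ with boundary values in
$\CC^{k,\beta}(\R)$. Assume that $F_{\bar z}$ is bounded if $k=0$, and that
$F_{\bar z}\in\CC^{k-1,\beta}(S_0)$ if $k\ge1$. Then
$F\in\CC^{k,\beta}(S_0)$.
\end{lemma}

\begin{proof}
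Near a given point of $S_0$, the function $F_{\bar z}$ agrees with a compactly
supported function $u$ on $\C$ of the same class. The Cauchy transform
$T=u*\frac1{\pi z}$ is of class $\CC^{k,\beta}$ and satisfies $T_{\bar z}=u$
\cite[Chapter~I]{vekua}. So $F-T$ is holomorphic near the point, within $S$.
This settles interior points.

At a real point, choose a compactly supported real $\phi\in\CC^{k,\beta}(\R)$
that agrees with $\im(F-T)$ near the point. By Privalov's theorem
\cite[Chapter~IX]{G}, the holomorphic function
$H(z)=\frac1\pi\int_\R\frac{\phi(t)\,dt}{t-z}$ is $\CC^{k,\beta}$ up to $\R$,
where $\im H=\phi$. Now $F-T-H$ continues analytically across the point by
Schwarz reflection.
\end{proof}

\begin{lemma}\label{poisson}
Let $V\in\CC^1(S)$ be continuous in $S_0$, vanish on $\R$ and have bounded
Laplacian in $S$. Then $V\in\CC^1(S_0)$.
\end{lemma}

\begin{proof}
In a small disk centred on $\R$, extend $\Delta V$ as an odd function of $y$.
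Its logarithmic potential is $\CC^1$ \cite[Lemma~4.1]{gt} and odd in $y$.
Subtracting it from $V$ leaves a harmonic function in the half-disk that
vanishes on the diameter, and Schwarz reflection applies.
\end{proof}

\subsection{The equations of a minimiser}
Let $f$ be a diffeomorphic minimiser, and let $\Phi$ map $\A(e^{-h},1)$
conformally onto $\X$. From now on we write $f(z)$ for $f(\Phi(e^{iz}))$. Thus
$f\colon S\to\Y$ is $2\pi$-periodic, $|f_{\bar z}|<|f_z|$, and the energy is an
integral over $Q=(0,2\pi)\times(0,h)$. By Proposition~\ref{kellogg}, it is
enough to show that $f$ is $\CC^{n,\alpha}$ in $\overline S$. The substitution
$z\mapsto ih-z$ exchanges the two sides of the strip, so we only have to prove
that $f\in\CC^{n,\alpha}(S_0)$.

Put $p=(\partial_w\log\rho)\circ f$, a bounded continuous function in $S$. The
next lemma is well known; see \cite[Lemma~1.2.5]{jost}, \cite[Lemma~6.1]{iwa}
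and \cite{kal0}. We include its proof for completeness.

\begin{lemma}\label{equations}
There is a real constant $c$ such that, in $S$,
\begin{align}
f_{z\bar z}&=-2p\,f_zf_{\bar z},\label{harmonic}\\
\rho^2(f)\,f_z\overline{f_{\bar z}}&=c.\label{hopf}
\end{align}
\end{lemma}

\begin{proof}
A small smooth perturbation of the minimiser with compact support in $\X$ is
again a diffeomorphism onto $\Y$. Hence the Euler--Lagrange equation
\[
(\rho^2(f)f_z)_{\bar z}+(\rho^2(f)f_{\bar z})_z
=(\partial_{\bar w}\rho^2)(f)\left(|f_z|^2+|f_{\bar z}|^2\right)
\]
holds. Since $\rho^2(f)\in\CC^1(S)$, the product rule turns it into
\eqref{harmonic}.

Let $\varphi\in L^1(Q)$ be the left side of \eqref{hopf}. Extend it to the
torus $\mathcal T=\C/(2\pi\mathbf Z+2ih\mathbf Z)$ by
$\varphi(\bar z)=\overline{\varphi(z)}$. For $\eta\in\CC^\infty(\mathcal T)$,
the function $\xi(z)=\eta(z)+\overline{\eta(\bar z)}$ is real on $\partial S$.
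So for small real $t$ the mapping $\chi_t(z)=z+t\xi(z)$ is a diffeomorphism of
$S$ that commutes with $z\mapsto z+2\pi$. A change of variables gives
\[
\E^\rho[f\circ\chi_t^{-1}]
=\E^\rho[f]-8t\re\int_Q\varphi\,\xi_{\bar z}\,d\lambda+O(t^2).
\]
By minimality,
\[
0=\re\int_Q\varphi\,\xi_{\bar z}\,d\lambda
=\re\int_{\mathcal T}\varphi\,\eta_{\bar z}\,d\lambda .
\]
The same holds for $i\eta$, so $\varphi$ is holomorphic on $\mathcal T$ by
Weyl's lemma. Hence it is constant, and by its symmetry it is real.
\end{proof}

If $c=0$, then $f$ is conformal and Proposition~\ref{kellogg} applies.
\emph{We assume from now on that $c\ne0$.} From \eqref{hopf} and
$|f_{\bar z}|<|f_z|$ we get
\begin{equation}\label{bounds}
|f_{\bar z}|\le\frac{\sqrt{|c|}}{\rho(f)}\le|f_z| .
\end{equation}
Thus $f_{\bar z}$ is bounded and $f_z$ is bounded away from zero. By
\eqref{harmonic} and \eqref{hopf}, $\Delta f$ is bounded too, so
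$f\in W^{2,2}_{\mathrm{loc}}(S)$. Fix a continuous branch $L=\log f_z$ in $S$,
and put $\theta=\im L$. Then $L\in W^{1,2}_{\mathrm{loc}}(S)$, and
\eqref{harmonic} reads
\begin{equation}\label{dbarL}
L_{\bar z}=-2p\,f_{\bar z}.
\end{equation}

\section{Proof of continuity of the derivatives}\label{sec:c1}

Let $\psi$ map $\Y$ conformally onto an annulus $\A(R,1)$. A homeomorphism of
annuli takes ends to ends. So, replacing $\psi$ by $R/\psi$ if necessary, we
have $|\psi(f(z))|\to1$ as $y\to0$. Let $\Gamma$ be the component of
$\partial\Y$ on which $|\psi|=1$, and define
\[
g=-i\log(\psi\circ f)\quad\text{in }S,\qquad
q=-i\psi'/\psi\quad\text{in }\overline\Y .
\]
By Proposition~\ref{kellogg}, $q\in\CC^{n-1,\alpha}(\overline\Y)$ and $q$ has
no zeros. Moreover
\begin{equation}\label{g}
g_z=q(f)f_z,\qquad g_{\bar z}=q(f)f_{\bar z},\qquad
0<\im g\to0\ \text{ as }y\to0 .
\end{equation}
Differentiating $\log|\psi|=0$ along $\Gamma$ shows that $\overline{q(w)}$ is
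tangent to $\Gamma$ at $w$. As $\Gamma$ is a $\CC^{1,\alpha}$ curve,
\begin{equation}\label{flat}
\left|\im\left[q(w)(w'-w)\right]\right|\le C|w'-w|^{1+\alpha},
\qquad w,w'\in\Gamma .
\end{equation}

\begin{lemma}\label{c1}
We have $f\in\CC^1(S_0)$.
\end{lemma}

\begin{proof}
Fix $\beta<1$ with $\gamma:=\beta(1+\alpha)>1$. By \eqref{bounds} and
\eqref{g}, the derivative $g_{\bar z}$ is bounded and $\im g$ has boundary
values zero. Lemma~\ref{privalov} with $k=0$ shows that $g$, and hence
$f=\psi^{-1}(e^{ig})$, belongs to $\CC^{0,\beta}(S_0)$. Since $f$ is onto
$\Y$, we have $f(\R)=\Gamma$.

For $x,s\in\R$ put
\[
m(x)=q(f(x)),\qquad N(x,s)=\im\left[m(x)\big(f(x+s)-f(x)\big)\right].
\]
The function $N$ is continuous, and by \eqref{flat} and periodicity
\begin{equation}\label{N}
|N(x,s)|\le C\min\{|s|^\gamma,1\}.
\end{equation}
Let
\[
P(z)=\frac1{2\pi i}\int_\R\left(\frac1{t-z}-\frac1{t-\bar z}\right)f(t)\,dt
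\]
be the Poisson integral of $f|_\R$. Differentiating, and using
$\int_\R(t-z)^{-2}dt=0$, we find for $z=x+iy\in S$
\begin{equation}\label{normal}
m(x)P_z(z)-\overline{m(x)P_{\bar z}(z)}
=\frac1\pi\int_\R\frac{N(x,s)}{(s-iy)^2}\,ds .
\end{equation}
By \eqref{N}, the integrand is dominated by the integrable function
$C\min\{|s|^{\gamma-2},|s|^{-2}\}$. So \eqref{normal} extends continuously to
$S_0$. Also $f-P\in\CC^1(S_0)$ by Lemma~\ref{poisson}. Therefore, if
\[
A(z)=m(x)f_z(z),\qquad B(z)=\overline{m(x)f_{\bar z}(z)},
\]
then $A-B$ extends continuously to $S_0$. By \eqref{hopf}, so does
$AB=c\,|m(x)|^2\rho^{-2}(f(z))$.

Thus $A$ is a continuous function in $S$ that solves the quadratic equation
\[
\zeta^2-(A-B)\zeta-AB=0,
\]
whose coefficients are continuous in $S_0$. It follows that $A$ is bounded
near each $x_0\in\R$, and that its cluster set at $x_0$ has at most two
points. This set is connected, being the intersection of the nested compact
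connected sets $\overline{A(S\cap\{|z-x_0|<\varepsilon\})}$, with
$\varepsilon$ small. So it is a single point. Hence $A$ and $B$ extend
continuously to $S_0$. Since $m\ne0$, so do $f_z$ and $f_{\bar z}$.
\end{proof}

By Lemma~\ref{c1} and \eqref{bounds}, $f_z$ is continuous and has no zeros in
$S_0$. Hence $L$ is continuous in $S_0$, and $g\in\CC^1(S_0)$.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The following analogue of Lindel\"of's theorem says that $f_z$ is tangent to
$\Gamma$ at every boundary point. It is proved in the next section.

\begin{lemma}[The key lemma]\label{key}
The function $g_z=q(f)f_z$ is real on $\R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $g_z$ is continuous and has no zeros, Lemma~\ref{key} gives
\begin{equation}\label{lindelof}
\im L(x)=-\arg q(f(x)),\qquad x\in\R,
\end{equation}
for a suitable continuous branch of the argument.

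Let $0\le k\le n-1$. If $k\ge1$, assume that $f\in\CC^{k,\alpha}(S_0)$; for
$k=0$ we know that $f\in\CC^1(S_0)$. In both cases $q(f)$ and $\rho(f)$ belong
to $\CC^{k,\alpha}(S_0)$. So by \eqref{lindelof} the boundary values of
$\im L$ are in $\CC^{k,\alpha}(\R)$. By \eqref{dbarL} and \eqref{metric},
$L_{\bar z}$ is bounded, and it belongs to $\CC^{k-1,\alpha}(S_0)$ if $k\ge1$.
Lemma~\ref{privalov} yields $L\in\CC^{k,\alpha}(S_0)$. Since
\[
f_z=e^{L},\qquad\overline{f_{\bar z}}=c\,\rho^{-2}(f)\,e^{-L},
\]
we conclude that $f\in\CC^{k+1,\alpha}(S_0)$. By induction,
$f\in\CC^{n,\alpha}(S_0)$.
\end{proof}

\section{Proof of the key lemma (Lemma~\ref{key})}\label{sec:key}

By \eqref{hopf} we have $f_{\bar z}=\mu f_z$ in $S_0$, where
$\mu=c/(\rho^2(f)|f_z|^2)$ is real. Hence $g_x=(1+\mu)g_z$ and
$g_y=i(1-\mu)g_z$. Since $\im g$ vanishes on $\R$ and is positive in $S$,
\begin{equation}\label{signs}
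(1+\mu)\im g_z=0,\qquad(1-\mu)\re g_z\ge0\qquad\text{on }\R .
\end{equation}

Suppose that the open set $\{x\in\R:\im g_z(x)\ne0\}$ is not empty, and let
$I$ be one of its components. By \eqref{signs}, $\mu=-1$ on $I$, and therefore
\begin{equation}\label{arc}
f_x=0,\qquad\rho(f)|f_z|=\sqrt{|c|},\qquad\re g_z\ge0
\qquad\text{on }\overline I .
\end{equation}
As $f|_\R$ is periodic and not constant, $I$ is a bounded interval $(a,b)$. On
$[a,b]$ the function $g_z$ has no zeros and takes values in the closed right
half-plane, and it is real at $a$ and $b$. Its principal argument is therefore
continuous on $[a,b]$, vanishes at both ends, and does not vanish in $I$.
Since $q(f)$ is constant on $[a,b]$, this argument differs there from
$\theta=\arg f_z$ by a constant. So we reach a contradiction once we show that
\emph{$\theta$ is nonincreasing on $[a,b]$}.

Put $W=\log\big(\rho(f)|f_z|/\sqrt{|c|}\big)$. By \eqref{bounds} and
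\eqref{arc}, $W\ge0$ in $S$ and $W=0$ on $[a,b]$. From \eqref{dbarL} and
$(\log\rho(f))_{\bar z}=pf_{\bar z}+\overline{pf_z}$ we get
\[
(W+i\theta)_{\bar z}=\overline{pf_z}-pf_{\bar z}.
\]
The imaginary part of this identity is
\begin{equation}\label{CR}
\theta_x+W_y=-2\im(pf_x).
\end{equation}
Let $a\le s<t\le b$ and $0<\delta<\varepsilon<h$. The functions $W$ and
$\theta$ are continuous in $S_0$ and belong to $W^{1,2}_{\mathrm{loc}}(S)$. So
we may integrate \eqref{CR} over $[s,t]\times[\delta,\varepsilon]$ by Green's
formula and let $\delta\to0$. This gives
\[
\int_0^\varepsilon\big(\theta(t+iy)-\theta(s+iy)\big)\,dy
+\int_s^tW(x+i\varepsilon)\,dx
=-2\int_0^\varepsilon\!\!\int_s^t\im(pf_x)\,dx\,dy .
\]
The integral of $W$ is nonnegative. The right side is $o(\varepsilon)$,
because $p$ is bounded and $f_x$ is continuous and vanishes on $[a,b]$.
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
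$\theta(t)\le\theta(s)$. This proves the key lemma. \qed

\section{Concluding remarks}\label{sec:rem}

\begin{remark}\label{rem:local}
The proof of the key lemma uses both ends of the collapsed arc, and some
non-local step of this kind cannot be avoided. Consider
\[
f(z)=\re z^{3/2}+iy,\qquad y>0,
\]
whose real part is the model solution of the Signorini problem. Since
$\partial_x\re z^{3/2}>0$, this is a harmonic diffeomorphism, and it maps the
upper half-plane onto itself. Its Hopf differential is
$-\frac14(1-\frac94z)\,dz^2$. In the coordinate
$\int_0^z\sqrt{1-9\zeta/4}\,d\zeta$ it therefore satisfies \eqref{harmonic}
and \eqref{hopf} near the origin, with $\rho\equiv1$ and $c=-\frac14$. Yet its
boundary values are $\max\{x,0\}^{3/2}$, so it is not $\CC^{1,\alpha}$ for any
$\alpha>\frac12$. Here the collapsed arc is a half-line, with only one end.

In the arXiv version of \cite{K}, the passage from the exponent $\alpha/2$ to
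$\alpha$ is made near a single boundary point, and we did not find there a
step that excludes this behaviour. Lemma~\ref{key} excludes it.
\end{remark}

\begin{remark}\label{rem:metric}
For $n\ge2$, smoothness of $\rho$ in the open set $\Y$ is not enough, even
together with the other conditions of admissibility. Let $\Y=\A(R,1)$ and
$\X=\A(r,1)$ with $R<r$, and let $\rho=e^{\re H}$, where $H$ is holomorphic in
the unit disk and $H'(w)=(1-w)^i$. This metric is real analytic and flat in
$\Y$, its area is finite, and $|\nabla\log\rho|\le e^{\pi/2}$. A diffeomorphic
minimiser $f$ exists by \cite{kal0}, and $c\ne0$ because the moduli differ.

If $f$ were $\CC^2$ up to the boundary, then by \eqref{harmonic} and
\eqref{hopf} the function $p=\frac12(1-f)^i$ would be continuous in
$\overline S$. But along a segment that ends at a boundary point where $f=1$,
we have $|p|\ge\frac12e^{-\pi/2}$, while the continuous argument $\log|1-f|$
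of $p$ tends to $-\infty$. So $p$ has no limit there.
\end{remark}

\end{document}
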